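\documentclass[reqno,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fsd}{F_{\sigma\delta}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Lip}{Lip}

\title[A characterization of jump sets]{A characterization of the jump sets of locally integrable functions}
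\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $E\subset\R^n$ is the jump set of a locally integrable function if and only if it is of type $\Fsd$ and is covered by countably many Lipschitz hypersurfaces, each differentiable at every one of its points in $E$. We also characterize the jump sets of $BV$ functions and, for functions, measures and distributions, the set where a non-constant blowup exists and each of its strata.
\end{abstract}

\maketitle

\section{Introduction}

Jump discontinuities have a rigid geometry even when nothing is assumed on the derivatives of the function. Let $\Omega\subset\R^n$ be open, let $u\in L^1_{loc}(\Omega)$, and put $u^{x,r}(y):=u(x+ry)$ and $B_r:=B_r(0)$. If $u^{x,r}$ converges in $L^1(B_1)$ as $r\to0$, the limit $v$ is the \emph{blowup} of $u$ at $x$. It extends to a $0$-homogeneous function on $\R^n$, and the convergence then holds in $L^1_{loc}(\R^n)$. The \emph{singular set} $\Sigma_u$ consists of the points with a non-constant blowup. The \emph{jump set} $J_u\subset\Sigma_u$ consists of those where the blowup takes two different constant values on the two sides of a hyperplane.

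Del Nin \cite{Del21} proved that $\Sigma_u$, and hence $J_u$, is contained in countably many $(n-1)$-dimensional Lipschitz graphs. This necessary condition is not sufficient. There are Lipschitz graphs that lie in no singular set, and convex curves that lie in no jump set (Subsection \ref{sec:examples}). In this note we find a stronger property, valid at every point, and show that it describes these sets completely.

For $0\le k<n$, a \emph{$k$-graph} is a set $\Gamma=\{\xi+f(\xi):\xi\in W\}$, where $W\subset\R^n$ is a $k$-dimensional linear subspace and $f:W\to W^\perp$ is Lipschitz. A set is $\Fsd$ if it is a countable intersection of countable unions of closed sets.

\begin{definition}
The $k$-graph $\Gamma$ has a \emph{tangent cone} at $\xi+f(\xi)$ if
\[
g(h):=\lim_{r\downarrow0}\frac{f(\xi+rh)-f(\xi)}{r}
\]
exists for every $h\in W$. The cone is the graph of $g$. It is a \emph{tangent plane} if $g$ is linear, that is, if $f$ is differentiable at $\xi$.
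\end{definition}

Having a tangent cone at $x$ means that the sets $(\Gamma-x)/r$ converge as $r\to0$, so the notion does not depend on $W$.

\begin{theorem}\label{thm:main}
Let $E\subset\Omega$.
\begin{enumerate}
\item $E=J_u$ for some $u\in L^1_{loc}(\Omega)$ if and only if $E$ is $\Fsd$ and is covered by countably many $(n-1)$-graphs $\Gamma_j$ such that $\Gamma_j$ has a tangent plane at every point of $E\cap\Gamma_j$.
\item $E=\Sigma_u$ for some $u\in L^1_{loc}(\Omega)$ if and only if the same holds with tangent cones in place of tangent planes.
\end{enumerate}
In both cases $u$ can be taken to be the characteristic function of a set.
\end{theorem}

Bounded variation imposes exactly one more restriction.

\begin{theorem}\label{thm:BV}
A set $E\subset\Omega$ is the jump set of some $u\in BV(\Omega)$ if and only if it satisfies the condition in Theorem \ref{thm:main}(1) and is contained in an $F_\sigma$ set $P$ with $\H^{n-1}(P\setminus E)=0$.
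\end{theorem}

Our method also keeps track of the symmetries of the blowup, and it needs neither strong convergence nor a fixed normalization. For a distribution $T\in\D'(\Omega)$ let $\langle T^{x,r},\varphi\rangle:=r^{-n}\langle T,\varphi((\cdot-x)/r)\rangle$, so that $(T^{x,r})^{z,t}=T^{x+rz,rt}$.

\begin{definition}\label{def:weak}
A non-zero $v\in\D'(\R^n)$ is a \emph{weak blowup} of $T$ at $x$ if there are real numbers $c_r$ such that $c_rT^{x,r}\to v$ in the sense of distributions as $r\to0$. Its \emph{spine} is the linear space
\[
V(v):=\{e\in\R^n:\partial_ev=0\}.
\]
We denote by $\cS_T$ the set of points with a non-constant weak blowup and, for $0\le k<n$, by $\cS^k_T$ the subset where the spine has dimension $k$.
\end{definition}

A weak blowup is unique up to a factor (Lemma \ref{lem:hom}), so the spine depends only on $T$ and $x$. For a function we have $\Sigma_u\subset\cS_u$, and we set $\Sigma^k_u:=\Sigma_u\cap\cS_u^k$. By homogeneity, $J_u=\Sigma_u^{n-1}$. The next theorem describes all possible singular sets together with their fields of spines.

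\begin{theorem}\label{thm:spine}
Let $E\subset\Omega$, and for each $x\in E$ let $V_x\ne\R^n$ be a linear subspace of $\R^n$. The following are equivalent.
\begin{enumerate}
\item[(a)] There is $T\in\D'(\Omega)$ with $\cS_T=E$ and with spine $V_x$ at every $x\in E$.
\item[(b)] There is $u\in L^1_{loc}(\Omega)$ with $\Sigma_u=E$ and with spine $V_x$ at every $x\in E$.
\item[(c)] $E$ is $\Fsd$, and there are countably many $k_j$-graphs $\Gamma_j$ and compact sets $K_j\subset\Gamma_j$ such that:
\begin{enumerate}
\item[(c1)] at every $x\in E\cap K_j$ the graph $\Gamma_j$ has a tangent cone, which is invariant under translations by $V_x$;
\item[(c2)] every $x\in E$ belongs to some $K_j$ with $k_j=\dim V_x$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The cone in (c1) contains $V_x$. Therefore $\dim V_x\le k_j$, and in case of equality the cone is the plane $V_x$.

\begin{corollary}\label{cor:strata}
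Let $0\le k<n$ and $E\subset\Omega$. Then $E=\cS_T^k$ for some distribution $T$ if and only if $E=\Sigma_u^k$ for some $u\in L^1_{loc}(\Omega)$, if and only if $E$ is $\Fsd$ and is covered by countably many $k$-graphs $\Gamma_j$ such that $\Gamma_j$ has a tangent plane at every point of $E\cap\Gamma_j$.
\end{corollary}

The covering graphs in all these statements come from the following proposition.

\begin{proposition}\label{prop:graphs}
Let $T\in\D'(\Omega)$, $0\le k<n$ and $L>0$. Then $\cS^k_T$ is covered by countably many compact sets $K\subset\Omega$, each contained in a $k$-graph $\Gamma$ with Lipschitz constant at most $L$, such that:
\begin{enumerate}
\item[(i)] if $T$ has a weak blowup $v$ at $x\in K$, then $\Gamma$ has a tangent cone at $x$, which is invariant under translations by $V(v)$;
\item[(ii)] $\Gamma$ is smooth away from $K$;
\item[(iii)] the points of $K$ where $T$ has a weak blowup form an $\Fsd$ set.
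\end{enumerate}
\end{proposition}

\begin{remark}
The closest earlier results, besides \cite{Del21}, are the following.
\begin{enumerate}
\item De Masi \cite[Theorem 1.1]{DeM25} considered the points where a signed Radon measure $\mu$ has a unique blowup $\mu_x$, in the sense of Preiss, with $k$-dimensional spine. He proved that they are covered by countably many $k$-graphs, and that the spine is the approximate tangent plane $\H^k$-almost everywhere. This builds on Mattila's study of unique tangent measures \cite{Mat05}. A non-zero $\mu_x$ is a weak blowup: take $c_r=1/\langle\mu^{x,r},\varphi\rangle$, where $\langle\mu_x,\varphi\rangle=1$. Thus Proposition \ref{prop:graphs} extends De Masi's covering to all distributions and gives classical tangent planes with no exceptional set. Theorem \ref{thm:spine} adds the converse.
\item Di Marco \cite{DiM26} showed that, in an equiregular Carnot--Carath\'eodory space, the jump set of a locally integrable function is covered by countably many intrinsic $C^1$ hypersurfaces up to a negligible set. We work only in $\R^n$, where already the negligible set cannot be dropped from such a statement (Subsection \ref{sec:examples}).
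\end{enumerate}
We know of no earlier characterization of jump sets, even in $BV$.
\end{remark}

\begin{remark}
Several ingredients are borrowed. Weak blowups are a form of the quasiasymptotics of distribution theory \cite{VDZ}, and their homogeneity is well known; see also \cite[Lemma 2.5]{Mat05}. The decomposition into pieces on which the rescalings are uniformly controlled, and the cone condition on each piece, follow \cite{Del21,DeM25}. Our graphs come from McShane's formula \cite{McS34}, penalized by a stopping scale similar to that of corona constructions \cite{DS91}. The main new point is that this can be done in a way that commutes with blowups. The construction for the converse is in the spirit of Zahorski's description of non-differentiability sets \cite{Zah46}.
\end{remark}

\section{Proofs}

When a $k$-dimensional subspace $W$ is fixed we write $y=y'+y''$, with $y'\in W$ and $y''\in W^\perp$. We denote by $y''_1,\dots,y''_{n-k}$ the coordinates of $y''$ in an orthonormal basis of $W^\perp$.

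\subsection{The idea}
A set $K$ satisfying a cone condition is usually put in a graph by the formula
\[
f_i(\xi)=\inf_{y\in K}\{y''_i+L|y'-\xi|\}.
\]
The rescalings of $K$ at a point need not converge when those of $T$ do, so there is no reason for this graph to have tangent cones. We replace the constraint $y\in K$ by a penalty $d(y)$, which is roughly the largest scale at which $T$, seen from $y$, differs from a fixed model. The resulting map from distributions to graphs respects translations and dilations, and it is continuous along blowup sequences. Hence the blowup of the graph of $T$ is the graph of the blowup of $T$, and it inherits its symmetries.

\subsection{Proof of Proposition \ref{prop:graphs}}
We call $v\in\D'(\R^n)$ \emph{homogeneous} if there is $\alpha\in\R$ with $v^{0,\lambda}=\lambda^\alpha v$ for all $\lambda>0$. If $v\neq0$, its support is then a non-empty closed cone, so $0\in\spt v$.

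\begin{lemma}\label{lem:hom}
\textup{(a)} Let $v$ be a weak blowup of $T$ at $x$. If $b_jT^{x,r_j}\to w$, with $b_j\in\R$ and $r_j\to0$, then $w$ is a multiple of $v$. Moreover $v$ is homogeneous.

\textup{(b)} If $v$ is homogeneous, $|e|<1$, and $v^{e,1}=\kappa v$ in $B_1$ for some $\kappa\in\R$, then $e\in V(v)$.
\end{lemma}

\begin{proof}
(a) If $\langle v,\varphi\rangle=1$ then $b_j/c_{r_j}\to\langle w,\varphi\rangle$, and so $w=\langle w,\varphi\rangle v$. Since $c_rT^{x,\lambda r}\to v^{0,\lambda}$, it follows that $v^{0,\lambda}=\chi(\lambda)v$. The function $\chi$ is continuous and multiplicative with $\chi(1)=1$, hence it is a power.

(b) By homogeneity $v^{\lambda e,1}=\kappa v$ in $B_\lambda$. So the restriction of $v^{\lambda e,1}$ to $B_1$ does not depend on $\lambda>1$, and differentiating in $\lambda$ gives $\partial_ev=0$ in $B_1(\lambda e)$. For $\lambda$ close to $1$ this ball contains the origin. As $\partial_ev$ is homogeneous, it vanishes identically.
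\end{proof}

It is enough to cover $\cS^k_T\cap B$, where $B\subset\Omega$ is a closed ball. Multiplying by a cutoff equal to $1$ near $B$, we may assume $T\in\D'(\R^n)$. Fix $\eps:=\min\{1/4,L/(9\sqrt n)\}$.

\smallskip
\par 1. \emph{Two seminorms.} Choose $\varphi_i\in C_c^\infty(B_1)$, $i\ge1$, with dense linear span and with $\|\varphi_i\|_{C^i}\le1/i$. For $S\in\D'(\R^n)$ set
\[
p(S):=\sup_i|\langle S,\varphi_i\rangle|,\qquad q(S):=\sup_{|e|\le1/2}p(S^{e,1}).
\]
Then $p\le q$. We have $p(S)=0$ exactly when $S=0$ in $B_1$, and $q(S)=0$ exactly when $S=0$ in $B_{3/2}$. The seminorm $q$ is the supremum norm of $S$ on a compact metrizable set of test functions. Consequently $(\D'(\R^n),q)$ is separable, and the Banach--Steinhaus theorem gives
\begin{equation}\label{eq:cont}
S_j\to S\text{ in }\D',\quad z_j\to z,\quad t_j\to t>0
\quad\Longrightarrow\quad q(S_j^{z_j,t_j}-S^{z,t})\to0.
\end{equation}

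\par 2. \emph{Comparison with a model.} A \emph{model} is a non-zero homogeneous distribution $v_0$ whose spine $W:=V(v_0)$ has dimension $k$. Given a model, put
\[
\Delta(S):=\inf_{c\in\R}q(cS-v_0).
\]
This quantity does not change if $S$ is multiplied by a non-zero number, and it is upper semicontinuous with respect to $q$. It is continuous at every $S$ with $q(S)>0$, because there the infimum can be restricted to $|c|\le2q(v_0)/q(S)$.

We claim that there is $\delta=\delta(v_0)$, with $0<2\delta\le p(v_0)$, such that
\begin{equation}\label{eq:cone}
\Delta(S)<2\delta,\quad\Delta(S^{e,1})<2\delta,\quad|e|\le\tfrac12
\quad\Longrightarrow\quad|e''|\le\eps.
\end{equation}
Otherwise there are distributions $S_j$, numbers $b_j$ and vectors $e_j\to e$, with $|e_j|\le1/2$ and $|e''|\ge\eps$, such that
\[
q(S_j-v_0)\to0,\qquad q(b_jS_j^{e_j,1}-v_0)\to0.
\]
The first limit implies $p(S_j^{e_j,1}-v_0^{e,1})\to0$. Also $p(v_0^{e,1})>0$, because $0\in\spt v_0$. By the second limit $b_j$ is therefore bounded, and any limit point $b$ satisfies $bv_0^{e,1}=v_0$ in $B_1$. In particular $b\ne0$, and Lemma \ref{lem:hom}(b) gives $e\in W$, a contradiction.

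\smallskip
\par 3. \emph{The compact sets.} By separability we can select countably many models $v_0$ such that the open $q$-balls of center $v_0$ and radius $\delta(v_0)$ cover the set of all models. For a selected $v_0$ and $\eta\in\{\frac12,\frac13,\dots\}$ let
\[
F:=\{x\in B:\ \Delta(T^{y,r})\le\delta\text{ whenever }0<r\le\eta\text{ and }|y-x|<\eta r\}.
\]
This set is compact, being obtained from $B$ by removing open balls.

The sets $F$ cover $\cS^k_T\cap B$. Indeed, let $v$ be a weak blowup at $x\in\cS^k_T\cap B$, and pick a selected $v_0$ with $q(v-v_0)<\delta$. If $r_j\to0$ and $z_j\to0$, then \eqref{eq:cont} gives $q(c_{r_j}T^{x+r_jz_j,r_j}-v_0)<\delta$ for large $j$. Hence $x\in F$ when $\eta$ is small.

We write each $F$ as a finite union of non-empty compact sets $K$, each contained in an open ball $D$ with $\diam D<\eta^2$. From now on $v_0$, $\eta$, $K$ and $D$ are fixed.

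\smallskip
\par 4. \emph{The stopping scale.} Let $\theta(S):=\min\{1,(\Delta(S)/\delta-1)^+\}$. Thus $\theta(S)=0$ if $\Delta(S)\le\delta$, and $\theta(S)=1$ if $\Delta(S)\ge2\delta$. Define
\[
d(y):=\sup_{0<r\le\eta}r\,\theta(T^{y,r}),\qquad y\in\R^n.
\]
If $x\in K$, only the radii $r\le|y-x|/\eta$ contribute to the supremum. Therefore
\begin{equation}\label{eq:dbound}
d(y)\le|y-x|/\eta\qquad\text{for }x\in K.
\end{equation}
For $x\in K$ and $y\in D$ we then have $s_0:=\max\{d(y),2|y-x|\}<\eta$. Let $s_0<s\le\eta$. Then $\Delta(T^{x,s})\le\delta$, and $\Delta(T^{y,s})<2\delta$ because $s\,\theta(T^{y,s})\le d(y)<s$. By \eqref{eq:cone} with $e=(y-x)/s$ we get $|y''-x''|\le\eps s$. Letting $s\downarrow s_0$ and using $\eps\le1/4$, we obtain
\begin{equation}\label{eq:height}
|y''-x''|\le4\eps\big(|y'-x'|+d(y)\big)\qquad\text{for }x\in K,\ y\in D.
\end{equation}

\par 5. \emph{Blowup of the stopping scale.} Suppose that $T$ has a weak blowup $v$ at $x\in K$. Nothing is assumed on its spine. We claim that, as $\rho\to0$,
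\begin{equation}\label{eq:dconv}
d_\rho(z):=\frac{d(x+\rho z)}{\rho}\ \longrightarrow\ d_0(z):=\sup_{t>0}t\,\theta(v^{z,t})
\end{equation}
locally uniformly in $\R^n$. It suffices to show that $d_{\rho_j}(z_j)\to d_0(z)$ whenever $\rho_j\to0$ and $z_j\to z$. Put $S_j:=c_{\rho_j}T^{x,\rho_j}$, so that $S_j\to v$. For large $j$ we have $c_{\rho_j}\ne0$, and so
\[
d_{\rho_j}(z_j)=\sup_{0<t\le\eta/\rho_j}t\,\theta(S_j^{z_j,t}),
\]
where only the values $t\le|z_j|/\eta$ contribute.

Let $\ell:=\limsup_jd_{\rho_j}(z_j)$, which is finite. If $\ell>0$, then along a subsequence $t_j\theta(S_j^{z_j,t_j})\to\ell$ for some $t_j\to t\in[\ell,|z|/\eta]$. By \eqref{eq:cont} and upper semicontinuity, $\ell\le t\,\theta(v^{z,t})$. In any case $\ell\le d_0(z)$.

In the other direction, the continuity of $\theta$ on $\{q>0\}$ gives
\begin{equation}\label{eq:liminf}
\liminf_jd_{\rho_j}(z_j)\ge t\,\theta(v^{z,t})
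\end{equation}
for every $t$ with $q(v^{z,t})>0$. Suppose instead that $q(v^{z,t})=0$. Then $s:=\dist(z,\spt v)$ satisfies $3t/2\le s<\infty$. The distribution $v^{z,s}$ vanishes in $B_1$ but not in $B_{3/2}$. Hence $q(v^{z,s})>0$ and $\Delta(v^{z,s})\ge p(v_0)\ge2\delta$. Applying \eqref{eq:liminf} with $s$ in place of $t$, we see that the lower limit is at least $s>t$. So \eqref{eq:liminf} holds for all $t>0$, and \eqref{eq:dconv} follows.

By its definition, $d_0(z+e)=d_0(z)$ for every $e\in V(v)$.

\smallskip
\par 6. \emph{The graph.} Define $f:W\to W^\perp$ by
\[
f_i(\xi):=\inf_{y\in D}\big\{y_i''+8\eps\big(|y'-\xi|+d(y)\big)\big\},\qquad i=1,\dots,n-k.
\]
Each $f_i$ is finite and $8\eps$-Lipschitz. For $x\in K$ we have $d(x)=0$ by \eqref{eq:dbound}, and \eqref{eq:height} shows that the infimum defining $f_i(x')$ is attained at $y=x$. Thus the graph of $f$ contains $K$.

Let $x$ and $v$ be as in Step 5, and let $h\in W$. Then
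\[
\frac{f_i(x'+\rho h)-f_i(x')}{\rho}=\inf_{z\in(D-x)/\rho}\Phi_\rho(z),
\]
where $\Phi_\rho(z):=z_i''+8\eps(|z'-h|+d_\rho(z))$. Put $m:=|z'|+d_\rho(z)$. For $z\in(D-x)/\rho$, inequality \eqref{eq:height} gives $|z''|\le4\eps m\le m$. Hence $|z|\le2m$ and
\[
\Phi_\rho(z)\ge4\eps m-8\eps|h|\ge2\eps|z|-8\eps|h|,\qquad\Phi_\rho(0)=8\eps|h|.
\]
The sets $(D-x)/\rho$ exhaust $\R^n$, so by \eqref{eq:dconv} the same bounds hold for $\Phi_0$ on all of $\R^n$. All the infima can therefore be restricted to $|z|\le8|h|$, where $\Phi_\rho\to\Phi_0$ uniformly. We conclude that the difference quotients converge to
\[
g_i(h):=\inf_{z\in\R^n}\big\{z_i''+8\eps\big(|z'-h|+d_0(z)\big)\big\}.
\]
For $e\in V(v)$ the substitution $z\mapsto z+e$ gives $g(h+e')=g(h)+e''$. So the graph of $g$ is invariant under $V(v)$, which proves (i).

\smallskip
\par 7. \emph{Smoothing.} Let $K'$ be the projection of $K$ on $W$. We keep $f$ on $K'$, and on $W\setminus K'$ we replace it by $\sum_l\zeta_l\,(f*\phi_l)$, where $(\zeta_l)$ is a locally finite smooth partition of unity with compact supports and the $\phi_l$ are mollifiers. If their radii are small enough, the new map $\tilde f$ satisfies
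\[
|\tilde f-f|\le\dist(\cdot,K')^2,\qquad\Lip\tilde f\le\Lip f+\eps\le L.
\]
By the first bound, the directional derivatives at points of $K'$ do not change. The graph $\Gamma$ of $\tilde f$ satisfies (i) and (ii).

\smallskip
\par 8. \emph{Proof of \textup{(iii)}.} Since $p(v_0)\ge2\delta$, some $\varphi=\varphi_i$ has $|\langle v_0,\varphi\rangle|>\delta$. Then $\Delta(S)\le\delta$ implies $\langle S,\varphi\rangle\ne0$. This applies to $S=T^{x,r}$ for $x\in K$ and $r\le\eta$. It also applies to any weak blowup $v$ at $x\in K$, because $q(v)>0$ and so $\Delta$ is continuous at $v$. Therefore $T$ has a weak blowup at $x\in K$ if and only if
\[
S_{x,r}:=T^{x,r}/\langle T^{x,r},\varphi\rangle
\]
converges in $\D'$ as $r\to0$.

Fix a countable family $\Psi$ of test functions containing a dense subset of each $C_c^\infty(B_R)$, $R\in\N$. The convergence is equivalent to the following two conditions, the first of which is necessary by the Banach--Steinhaus theorem:
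\begin{itemize}
\item for every $R\in\N$ there is $N\in\N$ such that $|\langle S_{x,r},\psi\rangle|\le N\|\psi\|_{C^N}$ for all $\psi\in C_c^\infty(B_R)$ and $r\le\eta/N$;
\item for every $\psi\in\Psi$ and $m\in\N$ there is $N\in\N$ such that $|\langle S_{x,r}-S_{x,s},\psi\rangle|\le1/m$ for all $r,s\le\eta/N$.
\end{itemize}
Each map $x\mapsto\langle S_{x,r},\psi\rangle$ is continuous on $K$, so both conditions define $\Fsd$ sets.\qed

\subsection{Necessity of the conditions}\label{sec:nec}
We prove one implication in each of Theorems \ref{thm:main}, \ref{thm:BV}, \ref{thm:spine} and Corollary \ref{cor:strata}. Let $(K_j,\Gamma_j)$ list the pairs given by Proposition \ref{prop:graphs} for all $k<n$, and let $P_k$ be the union of the sets $K_j$ obtained for the value $k$. By (i), the spine of a weak blowup at a point of $P_k$ has dimension at most $k$.

\smallskip
\par 1. \emph{Borel class.} Let $G_j\subset K_j$ be the set in (iii). Then
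\[
\cS_T=\Big(\bigcup_jK_j\Big)\cap\bigcap_j\big(G_j\cup(\R^n\setminus K_j)\big),
\qquad
\cS^k_T=(\cS_T\cap P_k)\setminus\bigcup_{l<k}P_l,
\]
so these sets are $\Fsd$.

For $u\in L^1_{loc}(\Omega)$ the map $x\mapsto u^{x,r}\in L^1(B_1)$ is continuous on $\{x:\overline{B_r(x)}\subset\Omega\}$. By the Cauchy criterion, the points where the blowup exists form an $\Fsd$ set. Its intersection with the $F_\sigma$ set
\[
P:=\Big\{x\in\Omega:\liminf_{r\to0}\ \inf_{c\in\R}\|u^{x,r}-c\|_{L^1(B_1)}>0\Big\}
\]
is $\Sigma_u$. So $\Sigma_u$, $\Sigma^k_u$ and $J_u$ are $\Fsd$ too.

If $u\in BV(\Omega)$, the Federer--Vol'pert theorem \cite[Theorem 3.78]{AFP} states that $\H^{n-1}$-almost every point has a constant blowup or is a jump point. Hence $J_u\subset P$ and $\H^{n-1}(P\setminus J_u)=0$.

\smallskip
\par 2. \emph{Coverings.} The pairs $(K_j,\Gamma_j)$ satisfy (c1) and (c2) for $E=\cS_T$. When $T=u$ they also do so for the subset $E=\Sigma_u$.

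A graph $\Gamma_j$ of dimension $k$ has a tangent plane at each point of $\cS_T^k\cap K_j$ by (i), and at each point outside $K_j$ by (ii). This gives the coverings in Corollary \ref{cor:strata} and Theorem \ref{thm:main}(1).

Finally, if $\Gamma_j$ is the graph of $f$, then $\{y:y_1''=f_1(y')\}$ is an $(n-1)$-graph that contains $K_j$ and has a tangent cone at every point of $\cS_T\cap K_j$. Smoothing it away from $K_j$, as in Step 7 above, gives the covering in Theorem \ref{thm:main}(2).\qed

\subsection{Proof of Theorem \ref{thm:spine} and Corollary \ref{cor:strata}}\label{sec:spine}
It remains to construct functions with prescribed singular set. We start from a single graph, and add thin layers that destroy the blowup exactly at the unwanted points.

\begin{lemma}\label{lem:layers}
Let $\Gamma$ be the $k$-graph of $f:W\to W^\perp$, and let $E\subset\R^n$ be $\Fsd$. There is a Borel set $A\subset\R^n$ with the following properties.
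\begin{enumerate}
\item[(a)] If $x\in\Gamma\cap E$ and $\Gamma$ has a tangent cone at $x$, given by the graph of $g$, then $\one_A$ has blowup $\one_C$ at $x$, where
\[
C:=\{z:z_i''>g_i(z')\text{ for }i=1,\dots,n-k\}.
\]
\item[(b)] If $x\in\Gamma\setminus E$, then $(\one_A)^{x,r_l}$ converges weakly* in $L^\infty(\R^n)$, along some sequence $r_l\to0$, to a function $w$ with this property: $w=1$ a.e.\ on an open set $G$, and $w$ has mean at most $1/2$ on a non-empty bounded open set $H\subset\bigcup_{\lambda>0}\lambda G$.
\item[(c)] If $k=n-1$ and $\H^{n-1}(\Gamma\setminus E)=0$, then $A$ has locally finite perimeter.
\end{enumerate}
\end{lemma}

\begin{proof}
The projection of $\Gamma\cap E$ on $W$ can be written as $\bigcap_{m\ge1}\bigcup_{l\ge1}F_{m,l}$, with $F_{m,l}\subset W$ closed and increasing in $l$. Put $\beta_m:=2^{-m-3}$ and
\[
\rho_{m,l}(\xi):=2^{-l}\min\{1,\dist(\xi,F_{m,l})^2\},\qquad t(y):=f_1(y')-y_1'',
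\]
where $\dist(\xi,\emptyset)=\infty$. Then $\rho_{m,l+1}\le\rho_{m,l}/2$ and $\Lip\rho_{m,l}\le2^{1-l}$. Define
\begin{gather*}
\Lambda_{m,l}:=\{y:\rho_{m,l}(y')<t(y)<(1+\beta_m)\rho_{m,l}(y')\},\qquad\Lambda_m:=\bigcup_l\Lambda_{m,l},\\
A^0:=\{y:y_i''>f_i(y')\text{ for all }i\},\qquad A:=A^0\cup\bigcup_m\Lambda_m.
\end{gather*}
Note that $A^0\subset\{t<0\}$. Let $e$ be the first basis vector of $W^\perp$. On a line $\ell$ parallel to $e$ the component $y'$ is constant. Summing a geometric series, we get for every $R>0$
\begin{equation}\label{eq:lines}
\H^1(\ell\cap\Lambda_m\cap\{t<R\})\le\beta_m\sum_{l:\ \rho_{m,l}(y')<R}\rho_{m,l}(y')\le2\beta_mR.
\end{equation}

(a) The blowup of $\one_{A^0}$ at $x$ is $\one_C$, so we must show that $\bigcup_m\Lambda_m$ has density zero at $x$. On $B_r(x)$ we have $|t|<(1+\Lip f)r$. By \eqref{eq:lines} and Fubini's theorem, $|\Lambda_m\cap B_r(x)|\le c\,\beta_mr^n$ with $c$ independent of $m$ and $r$. It is thus enough to treat each $\Lambda_m$ separately.

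Let $l_0$ be the first index with $x'\in F_{m,l_0}$. For $l<l_0$ we have $\rho_{m,l}(x')>0=t(x)$, so $\Lambda_{m,l}$ misses a neighborhood of $x$. The layers with $l\ge l_0$ lie in $\{y:0<t(y)<2|y'-x'|^2\}$, which has density zero at $x$.

(b) There is $m$ such that $r_l:=\rho_{m,l}(x')>0$ for all $l$. We have $r_l\to0$ and
\[
|\rho_{m,l}(x'+r_lz')/r_l-1|\le2^{1-l}|z'|.
\]
Along a subsequence, $(\one_A)^{x,r_l}$ converges weakly* to some $w$, and $\tau_l(z):=t(x+r_lz)/r_l$ converges locally uniformly to $\tau(z)=\gamma(z')-z_1''$, where $\gamma$ is Lipschitz and $\gamma(0)=0$. Every compact subset of $G:=\{1<\tau<1+\beta_m\}$ is eventually contained in $(\Lambda_{m,l}-x)/r_l$. Hence $w=1$ a.e.\ on $G$.

Since $\tau(-se)=s$, the open cone $\bigcup_{\lambda>0}\lambda G$ contains the compact segment $\{-se:1/2\le s\le1\}$. For small $\sigma>0$ it therefore contains
\[
H:=\{z:1/2<\tau(z)<1,\ |z-z_1''e|<\sigma\}.
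\]
Define $H_l$ in the same way with $\tau_l$ in place of $\tau$, so that $|H_l\triangle H|\to0$. The set $H_l$ is a union of segments of length $1/2$ parallel to $e$. By \eqref{eq:lines}, each of them meets $(A-x)/r_l$ in length at most $\sum_m2\beta_m=1/4$. Passing to the limit gives $\int_Hw\le|H|/2$.

(c) In this case $W\setminus\bigcup_lF_{m,l}$ is $\H^{n-1}$-null. It is therefore contained in open sets $U_{m,l}\subset W$, decreasing in $l$, of measure less than $2^{-m-l}$. At the start of the proof we replace $F_{m,l}$ by $F_{m,l}\cup(W\setminus U_{m,l})$, which does not change $\bigcup_lF_{m,l}$. Then $\Lambda_{m,l}$ is the region between two graphs, with uniformly bounded Lipschitz constants, that coincide outside $U_{m,l}$. Its perimeter is at most $c\,2^{-m-l}$, and these bounds are summable.
\end{proof}

We use two more elementary facts. First, if $Z$ is a closed null set, then
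\begin{equation}\label{eq:weight}
\int|h|\,\dist(\cdot,Z)^{-n}<\infty
\quad\Longrightarrow\quad h^{x,r}\to0\text{ in }L^1_{loc}\text{ for every }x\in Z,
\end{equation}
because $r^{-n}\le\dist(\cdot,Z)^{-n}$ on $B_r(x)$.

Second, let $O$ be open, $\omega:O\to(0,\infty)$ continuous and $h:O\to[0,1]$ measurable. Then there are continuous functions $w:O\to[0,1]$ with $\int_O|w-h|\,\omega$ arbitrarily small. One truncates to $[0,1]$ the function
\begin{equation}\label{eq:moll}
\sum_l(\zeta_lh)*\phi_l,
\end{equation}
where $(\zeta_l)$ is a locally finite smooth partition of unity with compact supports in $O$, and the mollifiers $\phi_l$ have sufficiently small radii.

Now assume condition (c) of Theorem \ref{thm:spine}. We construct one bounded function that satisfies both (a) and (b).

\smallskip
\par 1. Let $A_j$ be given by Lemma \ref{lem:layers} for the graph $\Gamma_j$ and the $\Fsd$ set $E\cup(\Gamma_j\setminus K_j)$, which agrees with $E$ on $K_j$. Let $h_j:=\chi_j\one_{A_j}$, where $\chi_j\in C_c^\infty(\R^n;[0,1])$ equals $1$ near $K_j$. By the two facts above there is $w_j:\R^n\to[0,1]$, continuous outside $K_j$, such that $(w_j-h_j)^{x,r}\to0$ in $L^1_{loc}$ for every $x\in K_j$. Take any positive numbers with $a_{j+1}\le a_j/4$, and set
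\[
u:=1+\sum_ja_jw_j.
\]
The series converges uniformly, and $\sum_{i>j}a_i\le a_j/3$.

\smallskip
\par 2. If $x\notin\bigcup_jK_j$, then $u$ is continuous at $x$ and $u(x)\ge1$. The blowup is a non-zero constant, so $x\notin\cS_u$.

\smallskip
\par 3. Let $x\in E$ and $I:=\{j:x\in K_j\}$. By (c1) and Lemma \ref{lem:layers}(a), the blowup of $u$ at $x$ exists and has the form
\[
v=c+\sum_{j\in I}a_j\one_{C_j},
\]
where $c$ is a constant and each $C_j$ is invariant under $V_x$. Thus $V_x\subset V(v)$.

Because $\sum_{i>j}a_i<a_j$, the value $v(z)$ determines each $\one_{C_j}(z)$. So a translation that preserves $v$ preserves each $C_j$ up to a null set. For the index $j$ in (c2), $C_j$ is the preimage of $(0,\infty)^{n-k_j}$ under a linear surjection with kernel $V_x$. No translation outside $V_x$ preserves this set, hence $V(v)=V_x$. In particular $x\in\Sigma_u$.

\smallskip
\par 4. Let $x\in\bigcup_jK_j\setminus E$, and let $j$ be the first index with $x\in K_j$. Take $r_l,w,G,H$ from Lemma \ref{lem:layers}(b) for $A_j$. The functions $w_i$ with $i<j$ are continuous at $x$. So, along a subsequence, $u^{x,r_l}$ converges weakly* to
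\[
\bar u=c+a_jw+b,
\]
where $c\ge1$ is a constant and $b$ is a function with $0\le b\le a_j/3$.

Suppose that $u$ has a weak blowup at $x$. By Lemma \ref{lem:hom}(a), $\bar u$ is homogeneous, and its degree is zero because it is bounded and non-zero. Since $\bar u\ge c+a_j$ a.e.\ on $G$, the same holds a.e.\ on $\bigcup_{\lambda>0}\lambda G$, and so on $H$. But the mean of $\bar u$ on $H$ is at most $c+a_j/2+a_j/3$. This contradiction shows that $x\notin\cS_u$.

We have proved that $\Sigma_u=\cS_u=E$, with the prescribed spines. Restricting $u$ to $\Omega$ completes the proof of Theorem \ref{thm:spine}.

\smallskip
\par 5. Let $E$ be $\Fsd$ and covered by $k$-graphs $\Gamma_j$ as in Corollary \ref{cor:strata}. Let $V_x$ be the tangent plane at $x$ of the first graph that contains $x$. Each set $\Gamma_j\setminus\bigcup_{i<j}\Gamma_i$ is a countable union of compact sets, and we pair each of these with $\Gamma_j$. Condition (c) holds, so we obtain $u$ with $\Sigma_u^k=\cS_u^k=E$. This completes the proof of Corollary \ref{cor:strata}.\qed

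\subsection{Proof of Theorem \ref{thm:BV}}
Only sufficiency remains. We repeat Step 5 above with $k=n-1$, now decomposing the sets $P\cap\Gamma_j\setminus\bigcup_{i<j}\Gamma_i$ into compact sets. After relabeling we have pairs $(K_j,\Gamma_j)$ that satisfy (c) and $\H^{n-1}(K_j\setminus E)=0$. By Lemma \ref{lem:layers}(c), the functions $h_j$ of Step 1 belong to $BV(\R^n)$.

In \eqref{eq:moll}, with $h=h_j$ and $O=\R^n\setminus K_j$, use the identity $D(\zeta_lh)=\zeta_lDh+h\nabla\zeta_l$ to choose the mollifiers so that in addition
\[
\|(\zeta_lh)*\phi_l-\zeta_lh\|_{BV(\R^n)}\le2\int\zeta_l\,d|Dh|+2^{-l}.
\]
These bounds are summable, and $\sum_l\zeta_lh=h$ a.e. Hence $w_j\in BV(\R^n)$. If the $a_j$ decrease fast enough, then $\sum_ja_jw_j=u-1$ belongs to $BV(\R^n)$, and its jump set is $E$.\qed

\subsection{Proof of Theorem \ref{thm:main}}
Necessity was proved in Subsection \ref{sec:nec}. We prove sufficiency with a characteristic function. Continuity is no longer available to exclude singular points away from the graphs, and we use fine mixtures instead.

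We say that a measurable set $X$ is \emph{$\sigma$-mixed at $x$} if there are $r\in(0,\sigma)$, $c\in[0,1]$, and disjoint cubes $Q$ of diameter at most $\sigma r$ that cover $B_r(x)$ and satisfy
\[
\big||X\cap Q|-c|Q|\big|\le2\sigma|Q|.
\]
If this holds for a sequence $\sigma_j\to0$, then $(\one_X)^{x,r_j}-c_j\to0$ in $\D'(B_1)$. A blowup of $\one_X$ at $x$ can then only be constant.

\begin{lemma}\label{lem:mix}
Let $O\subset\R^n$ be open with null complement, $\omega:O\to(0,\infty)$ continuous, $Y$ measurable and $0<\sigma<1$. There are a measurable set $\widetilde Y$ with $\int_{\widetilde Y\triangle Y}\omega<\sigma$ and a continuous function $\tilde\omega\ge\omega$ on $O$ such that every measurable $X$ with $\int_{X\triangle\widetilde Y}\tilde\omega\le1$ is $\sigma$-mixed at every point of $O$.
\end{lemma}

\begin{proof}
Choose a continuous $\psi:O\to[0,1]$ with $\int_O|\psi-\one_Y|\,\omega<\sigma/2$. For $x\in O$ let $R(x)$ be the largest $R\le\sigma$ such that $B_R(x)\subset O$ and $\sup_{B_R(x)}\psi-\inf_{B_R(x)}\psi\le\sigma$. This function is positive and $1$-Lipschitz. Partition $O$ into a locally finite family of dyadic cubes $Q\Subset O$ so small that
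\[
\sup_Q\omega\le2\inf_Q\omega,\qquad\diam Q\le\frac\sigma3\inf_QR.
\]
In each $Q$, either add a set to $Y$ or remove a set from it, so that the resulting set $\widetilde Y$ satisfies $|\widetilde Y\cap Q|=\int_Q\psi$. Then $|(\widetilde Y\triangle Y)\cap Q|\le\int_Q|\psi-\one_Y|$, and summing over $Q$ gives $\int_{\widetilde Y\triangle Y}\omega<\sigma$.

Choose a continuous $\tilde\omega\ge\omega$ with $\tilde\omega\ge1/(\sigma|Q|)$ on each $Q$. Any $X$ as in the statement satisfies $|(X\triangle\widetilde Y)\cap Q|\le\sigma|Q|$ for all $Q$. Given $x\in O$, let $r:=R(x)/2$. The cubes that meet $B_r(x)$ have diameter at most $\sigma r$ and lie in $B_{R(x)}(x)$. So $X$ is $\sigma$-mixed at $x$, with $c=\psi(x)$.
\end{proof}

Let $E$ and $\Gamma_1,\Gamma_2,\dots$ be as in either part of the theorem, repeating a graph if there are only finitely many. Let $A_j$ be given by Lemma \ref{lem:layers} for $\Gamma_j$ and $E$. Put $Z_j:=\Gamma_1\cup\dots\cup\Gamma_j$ and $O_j:=\R^n\setminus Z_j$, with $Z_0=\emptyset$.

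\smallskip
\par 1. We define sets $X_j$ and continuous weights $\omega_j$ on $O_j$, starting from $X_0:=\emptyset$ and $\omega_0:=1$. Given $X_{j-1}$ and $\omega_{j-1}$, choose an open set $U_j$ with
\[
\Gamma_j\setminus Z_{j-1}\subset U_j\subset O_{j-1},\qquad\int_{U_j}\omega_{j-1}<\tfrac14,
\]
and put $Y_j:=(X_{j-1}\setminus U_j)\cup(A_j\cap U_j)$. Apply Lemma \ref{lem:mix} in $O_j$ to $Y_j$, with $\sigma=1/(4j)$ and $\omega=2\omega_{j-1}+\dist(\cdot,Z_j)^{-n}$. Call $X_j$ and $\omega_j$ the resulting set and weight. Then
\[
\int_{X_j\triangle X_{j-1}}\omega_{j-1}\le\tfrac12,\qquad\omega_j\ge2\omega_{j-1}\ge2^j.
\]
Hence $\one_{X_j}$ converges a.e.\ to some $\one_X$, and for every $j$
\begin{equation}\label{eq:tail}
\int_{X\triangle X_j}\omega_j\le\sum_{i\ge j}2^{j-i}\int_{X_{i+1}\triangle X_i}\omega_i\le1.
\end{equation}

\par 2. If $x\notin\bigcup_j\Gamma_j$, then by \eqref{eq:tail} the set $X$ is $\frac1{4j}$-mixed at $x$ for every $j$. Thus $x\notin\Sigma_{\one_X}$.

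Now let $x\in\Gamma_j\setminus Z_{j-1}$. By \eqref{eq:weight}, both $X\triangle X_j$ and $X_j\triangle Y_j$ have density zero at $x$. Since $Y_j=A_j$ near $x$, so does $X\triangle A_j$. If $x\notin E$, Lemma \ref{lem:layers}(b) gives a limit of rescalings of $\one_X$ that is not $0$-homogeneous, so there is no blowup at $x$. If $x\in E$, by Lemma \ref{lem:layers}(a) the blowup is the characteristic function of the region above the tangent cone of $\Gamma_j$. It is not constant, and it is a jump when the cone is a plane.

Therefore $\Sigma_{\one_X}=E$, and in case (1) also $J_{\one_X}=E$.\qed

\section{Final remarks}

\subsection{Examples}\label{sec:examples}
The following planar examples separate the classes of sets considered above. We use a consequence of Baire's theorem. If countably many $1$-graphs cover a $1$-graph $G$ up to a countable set, then one of them contains an arc of $G$, and so coincides with $G$ near the interior points of that arc. Let $(q_j)_{j\ge1}$ enumerate the rationals.

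\begin{enumerate}
\item \emph{A Lipschitz graph that lies in no singular set.} The function $h(t):=t\sin\log|t|$, with $h(0):=0$, is $\sqrt2$-Lipschitz. Let $G$ be the graph of $\sum_j4^{-j}(h(t-q_j)-h(-q_j))$. At $q_j$ the earlier terms are smooth, the difference quotients of the $j$-th term oscillate between $\pm4^{-j}$, and the rest of the series has Lipschitz constant less than $4^{-j}$. So $G$ has no tangent cone on a dense set. By Theorems \ref{thm:main} and \ref{thm:spine}, it is contained in no $\Sigma_u$ and in no $\cS_T$.

\item \emph{A singular set that lies in no jump set.} Let $G$ be the graph of the convex function $\sum_j2^{-j}(|t-q_j|-|q_j|)$, and let $Q$ be its countable dense set of corners. The characteristic function $u$ of the epigraph has $\Sigma_u=G$ and $J_u=G\setminus Q$. By Theorem \ref{thm:main}(1), $G$ is contained in no jump set, while $Q$ is a jump set. So the union of two jump sets need not be contained in a jump set. Moreover, $J_u$ cannot be covered by countably many everywhere differentiable graphs. Thus Theorem \ref{thm:main}(1) would be false with $C^1$ graphs.

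\item \emph{A jump set that is not the jump set of a $BV$ function.} Let $E$ be a dense $G_\delta$ subset of a line with $\H^1(E)=0$. It is a jump set by Theorem \ref{thm:main}(1). Every $F_\sigma$ set that contains $E$ contains a segment, so the condition of Theorem \ref{thm:BV} fails.
\end{enumerate}

\subsection{Rectifiability with respect to every measure}
Let $\mu$ be any finite Borel measure on $\Omega$. Then $\mu$-almost all of $\cS^k_T$ is covered by countably many $k$-dimensional $C^1$ graphs. Indeed, let $\Gamma$ be one of the graphs in Corollary \ref{cor:strata}, defined by $f:W\to W^\perp$, and let $\nu$ be the projection on $W$ of the restriction of $\mu$ to $\cS_T^k\cap\Gamma$. Then $f$ is differentiable $\nu$-almost everywhere. By the theorems of Lusin and Egorov, $\nu$ is carried by countably many compact sets on which $Df$ is continuous and the differentiability is uniform. On each of them Whitney's extension theorem applies.

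A covering by arbitrary Lipschitz graphs would not allow this argument. Marchese and Merlo \cite{MM24} proved that all Lipschitz functions admit a Lusin-type $C^1$ approximation with respect to $\nu$ only when $\nu$ is a sum of rectifiable measures.

\subsection{Measurable functions}
For measurable $u$ one can define blowups by convergence in measure. As observed in \cite[Subsection 3.1]{Del21}, this amounts to replacing $u$ by $\arctan u$. Since our examples can be taken to be characteristic functions, Theorem \ref{thm:main} also characterizes the jump sets and the singular sets of measurable functions.

\end{document}
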